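\documentclass{amsart}
\usepackage{amsthm,amssymb,enumerate}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\V}{\mathsf{V}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Su}{\Sigma}
\newcommand{\coh}{\omega}
\newcommand{\Hr}{H_r}
\newcommand{\col}{\operatorname{col}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\spr}{\operatorname{spr}}
\newcommand{\wb}{\overline}
\newcommand{\unit}{\mathbb{I}}
\newcommand{\slt}{\mathfrak{sl}(2)}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{question}[theo]{Question}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}

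\begin{document}
\title[Faithful non semi-simple quantum representations]{Non semi-simple TQFTs, the complex of cycles and faithfulness in genus two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Blanchet, Costantino, Geer and Patureau-Mirand asked whether the representations of Torelli groups given by their non semi-simple TQFTs are faithful at a fixed root of unity. We prove that they are, for the closed surface of genus two with a generic cohomology class, at every root of unity allowed in their construction. We also show that these representations determine the translation lengths on the complex of cycles of Bestvina, Bux and Margalit: as the cohomology class goes to infinity, the spectral radius of a Torelli element grows exponentially at a rate proportional to its translation length. The proof is a transversality theorem for the extremal eigenspaces attached to pairs of pants. The question remains open in genus at least three.
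\end{abstract}

\maketitle

\section{Introduction}

The Topological Quantum Field Theories of Witten \cite{Wi} and Reshetikhin--Turaev \cite{RT} produce finite dimensional projective representations of mapping class groups. Taken over all levels, they detect every non central element \cite{An,FWW}. A single one of them is never faithful, because Dehn twists act with finite order.

This obstruction disappears for non semi-simple categories, such as those used by Lyubashenko \cite{Ly}. In \cite{BCGP}, Blanchet, Costantino, Geer and Patureau-Mirand extended the invariants of \cite{CGP} to a TQFT for each integer $r\ge2$ not divisible by $4$. It assigns a vector space to a closed surface with a class $\coh\in H^1(\Su;\C/2\Z)$, and the Torelli group acts on this space. They showed that bounding pair maps can act with infinite order. They then asked whether the action is faithful when $r$ is fixed and $\coh$ is irrational \cite[Question 1.5]{BCGP}.

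Faithfulness results are known for the torus \cite{BCGP} and, by work of Martel, for the sphere with four marked points \cite{Ma}. De Renzi and Martel \cite{DRM} gave homological models for closely related representations, and Karuo and Korinman \cite{KK} described their odd order analogues in terms of skein algebras. The homological models resemble the faithful braid representations of Bigelow \cite{Bi} and Krammer \cite{Kr}. However, Detcherry and Martel \cite{DM} showed that in large genus, at a root of unity, the pairing on which Bigelow's argument rests can vanish on intersecting arcs. Such a vanishing also accounts for Suzuki's kernel of the Magnus representation for surfaces with one boundary component \cite{Su}. We know of no published faithfulness result for these TQFTs in genus at least two.

In this paper we answer the question in genus two, for every $r$ and for generic $\coh$.

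\subsection{The difficulties of working at a fixed root of unity}
Let $\Su$ be the closed oriented surface of genus two and let $\T$ be its Torelli group. One would like to treat $\coh$ as a variable and show that a leading coefficient survives. Three difficulties arise.
\begin{enumerate}[\; (D1)]
\item The group $\T$ is free of infinite rank \cite{Me}. Its generators are separating twists, whose eigenvalues are roots of unity for all $\coh$. So they have no attracting eigenspaces with which to play ping-pong.
\item The stabilizers of curves in $\T$ are large. Even after fixing a curve, one has to compare infinitely many bases of the TQFT space.
\item Leading coefficients are sums of roots of unity. The positivity used in \cite{Bi,Kr} is not available.
\end{enumerate}

\subsection{Main results}
We write $\V(\coh)$ for the degree zero part of the graded space of \cite{BCGP}, and $\rho_\coh$ for the action of $\T$ on it. We call $\coh$ \emph{generic} if the numbers $e^{i\pi\coh(\gamma_j)}$ are algebraically independent, where $(\gamma_j)$ is a basis of integral first homology. Almost every class is generic. For such a class $\V(\coh)$ has dimension $r^3$ if $r$ is odd and $r^3/4$ if $r$ is even. The following is Theorem \ref{T:faithful}.

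\begin{theo}\label{T:intro1}
Let $r\ge2$ be an integer not divisible by $4$ and let $\coh$ be generic. Then $\rho_\coh:\T\to \operatorname{PGL}(\V(\coh))$ is injective.
\end{theo}

It follows that $\T$ acts faithfully on the whole graded space. Some hypothesis on $\coh$ is needed: the classes for which there is a kernel are dense (Proposition \ref{P:rational}).

The proof gives more precise information. To a non zero class $x\in H_1(\Su;\Z)$, Bestvina, Bux and Margalit \cite{BBM} associate a complex of cycles $\B_x$. In genus two it is a tree, which we metrize in Subsection \ref{SS:cycles}. Let $\ell_x(f)$ be the translation length of $f\in\T$ on this tree, let $x^*$ be the Poincar\'e dual of $x$, and let $\spr$ denote the spectral radius. The following is Theorem \ref{T:growth}.

\begin{theo}
For $\coh$ generic, $x\neq0$ and $f\in\T$,
$$\lim_{t\to+\infty}\frac1t\log\spr\big(\rho_{\coh+itx^*}(f)\big)=\frac{\pi(r-1)}{r}\,\ell_x(f).$$
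This limit is positive if $f$ is pseudo-Anosov.
\end{theo}

These results fall short of the general question of \cite{BCGP}. In genus at least three we only obtain a restriction on the kernel (Corollary \ref{C:higher}). We do not treat the class $\coh=0$, or irrational classes which are not generic. Since $\T$ is free, Theorem \ref{T:intro1} gives no new linear group.

\subsection{Overcoming Difficulties (D1)--(D3)}
For (D1) we use pairs of pants instead of generators. A pair of pants $P$ with non separating boundary curves defines an operator $h_P$, the sum of the three boundary colors. Along the line $\coh+sx^*$, a Torelli element acts as a product of powers of the operators $q^{-sh_P}$, one for each edge of a path in $\B_x$, followed by a constant matrix. The leading coefficient is a product of projectors $\pi_P$ onto top eigenspaces. It is non zero as soon as consecutive projectors are in general position. This is a form of Tits' argument with proximal elements \cite{Ti}.

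Consecutive pairs of pants share a curve, which leads to (D2). We cut along this curve and repeat the argument on a torus with two marked points, and then on a sphere with four marked points.

After these reductions, all that remains of (D3) is one explicit cyclotomic sum for each integer $n\ne0$. We show in the Appendix that these sums never vanish.

\subsection{Further directions of investigation}
In genus $g$ the complex of cycles has dimension $2g-3$. Our argument uses that it is a graph.

\begin{question}
Let $r\ge3$. Is the representation of the genus three Torelli group faithful for generic $\coh$?
\end{question}

\begin{question}
In genus two, is $\rho_\coh$ faithful for some $\coh$ such that all the numbers $e^{i\pi\coh(\gamma)}$ are algebraic?
\end{question}

\subsection{Structure of the paper}
Every section opens with a short summary. Section \ref{S:pants} recalls what we need about the TQFT and defines the projectors $\pi_P$. Section \ref{S:vary} describes the dependence on $\coh$. Section \ref{S:trans} proves the transversality theorem, and Section \ref{S:appl} deduces the results above. The Appendix contains two algebraic lemmas. Numbered references to \cite{BCGP} follow its first arXiv version.

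\section{Pairs of pants and their projectors}\label{S:pants}

Subsections \ref{SS:modules} and \ref{SS:tqft} collect the facts that we take from \cite{BCGP,CGP,CGP2}. In Subsection \ref{SS:proj} we define transverse pairs of pants. The point to retain is Lemma \ref{L:generic}: transversality may be checked at any one convenient class, and it then holds at all generic classes.

\subsection{Modules over unrolled quantum $\slt$}\label{SS:modules}
Put $q^x=e^{i\pi x/r}$, $\{x\}=q^x-q^{-x}$, $[x]=\{x\}/\{1\}$ and $\Hr=\{1-r,3-r,\dots,r-1\}$. Let $r'=r$ for $r$ odd and $r'=r/2$ for $r$ even. We work in the ribbon category of finite dimensional weight modules over the unrolled quantum group. It has generators $E,F,H$ and $K=q^H$, with $E^r=F^r=0$ and
$$\Delta(E)=1\otimes E+E\otimes K,\qquad \Delta(F)=K^{-1}\otimes F+F\otimes1.$$
The braiding is the flip composed with an operator of the form
\begin{equation}\label{E:R}
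q^{H\otimes H/2}\Big(1+\sum_{n\ge1}c_nE^n\otimes F^n\Big),\qquad c_n\in\Q(q).
\end{equation}

For $\alpha\in\C\setminus\Z$, the simple projective module $V_\alpha$ has highest weight $\mu=\alpha+r-1$. It has a basis $v_j=F^jv_0$, $0\le j\le r-1$, with
$$Kv_j=q^{\mu-2j}v_j,\qquad Ev_j=[j][\mu-j+1]v_{j-1}.$$
Its dual is $V_{-\alpha}$ and its twist is $\theta_\alpha=q^{(\alpha^2-(r-1)^2)/2}$. Every module with non integral weights is a direct sum of such modules. If $\alpha+\beta\notin\Z$ then
$$V_\alpha\otimes V_\beta\simeq\bigoplus_{h\in\Hr}V_{\alpha+\beta+h}.$$
We also use the two dimensional module $S_1$ and the one dimensional module $\sigma$ of weight $2r'$. A meridian colored by $S_1$ acts on a strand colored by $V_\alpha$ as the scalar $q^\alpha+q^{-\alpha}$.

\subsection{The TQFT and its bases}\label{SS:tqft}
The functor $\V$ of \cite{BCGP} is defined on surfaces with colored points and on cobordisms with colored ribbon graphs. Both carry compatible classes with values in $\C/2\Z$. We use the following properties.
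\begin{enumerate}[\; (F1)]
\item The space of a surface is spanned by colored graphs in any given connected manifold which it bounds. The local skein relations hold. A knot $L$ colored by $\sigma$ can be erased at the cost of the factor $(-1)^{r-1}q^{2r'\coh(L')}$, where $L'$ is its parallel \cite[\S4.1, \S4.4]{BCGP}.
\item The space of a sphere with points colored by $U_1,\dots,U_n$, one of which is projective, is $\Hom(\unit,U_1\otimes\dots\otimes U_n)$ \cite[\S6.1]{BCGP}.
\end{enumerate}
We fix Lagrangians once and for all. Signature defects only contribute constants independent of $\coh$, and we omit them. A mapping class $g$ gives an isomorphism $\rho(g):\V(\coh)\to\V(g\coh)$. For $g\in\T$ these maps form the linear representation $\rho_\coh$.

Curves and subsurfaces are taken up to isotopy. A \emph{theta system} $\Theta$ is a pants decomposition of $\Su$ by three non separating curves. By a \emph{pair of pants} we always mean one of the two components $P$ of the complement of a theta system. We denote this system by $\Theta(P)$, the other component by $\wb P$, and the oriented boundary of $P$ by $\partial P$. A class $\coh$ is \emph{regular} for $\Theta$ if it is non integral on the three curves. A generic class is regular for every theta system.

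Let $\coh$ be regular for $\Theta=\Theta(P)$. A \emph{coloring} assigns a number $\col(c)\in\C$ to each oriented curve $c$ of $\Theta$. We extend it linearly to cycles supported in $\Theta$, and require
$$\col(-c)=-\col(c),\qquad \col(c)+r-1\equiv\coh(c)\bmod 2,\qquad \col(\partial P)\in\Hr.$$
Consider the handlebody in which the curves of $\Theta$ bound discs, with the theta graph dual to these discs. Color the edge with oriented meridian $c$ by $V_{\col(c)}$, and the two vertices by non zero morphisms. This gives a vector $e_\Theta(\col;\coh)\in\V(\coh)$. Changing the framing or the vertex morphisms multiplies it by a scalar which depends on $\coh$ only through the colors.

By (F1), two colorings give proportional vectors if they are congruent modulo $2r'$ and have the same value on $\partial P$. Indeed they differ by $\sigma$-colored loops running along the graph.
\begin{enumerate}[\; (F1)]\setcounter{enumi}{2}
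\item Taking one coloring in each of these $rr'^2$ classes gives a basis of $\V(\coh)$. Its pairing with the mirror handlebodies is non degenerate \cite[\S6.3]{BCGP}.
\end{enumerate}

\subsection{Transverse pairs}\label{SS:proj}
\begin{defi}
Let $h_P$ be the endomorphism of $\V(\coh)$ which multiplies $e_{\Theta(P)}(\col;\coh)$ by $\col(\partial P)$. Let $\pi_P$ be its spectral projector for the largest eigenvalue $r-1$.
\end{defi}

The projector $\pi_P$ has rank $r'^2$. Since $h_{\wb P}=-h_P$, and by naturality,
\begin{equation}\label{E:basic}
\pi_{\wb P}\,\pi_P=0,\qquad \rho(g)\,\pi_P=\pi_{gP}\,\rho(g).
\end{equation}

\begin{defi}
Let $\coh$ be regular for $\Theta(P)$ and $\Theta(Q)$. The ordered pair $(P,Q)$ is \emph{transverse at $\coh$} if $\pi_P$ maps $\im\pi_Q$ isomorphically onto $\im\pi_P$. It is \emph{transverse} if this holds for at least one such $\coh$.
\end{defi}

The classes regular for both systems form a connected complex manifold, as they are the complement of finitely many hypersurfaces in $(\C/2\Z)^4$.

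\begin{lemma}\label{L:generic}
The classes at which $(P,Q)$ is not transverse form an analytic subset of this manifold. If $(P,Q)$ is transverse, then it is transverse at every generic class.
\end{lemma}
\begin{proof}
Locally we may choose the colors and vertex morphisms to be holomorphic in $\coh$. By (F3), the change of basis from $\Theta(P)$ to $\Theta(Q)$ is determined by the invariants of closed manifolds obtained by gluing two handlebodies. These invariants are given by the surgery formula \cite[\S2.3]{BCGP}. A computable surgery presentation stays computable under a small change of $\coh$, and the formula is holomorphic in the colors. This proves the first claim.

Let $\coh$ be generic. Lift it to $\tilde\coh\in H^1(\Su;\C)$ and put $X_j=q^{\tilde\coh(\gamma_j)/2}$ and $\Bbbk=\wb\Q(X_1,\dots,X_4)$. The union of the curves of $\Theta(Q)$ is null homologous modulo $2$. So, colored by $S_1$, it defines an endomorphism $Z$ of $\V(\coh)$ \cite[\S6.5]{BCGP}.

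To compute $Z$ in the basis of $\Theta(P)$, push the three curves into the handlebody. Decompose the strands crossing each disc into simple modules, evaluate the two remaining balls, and use $\sigma$-loops to return to the chosen colorings. We may draw the theta graph without crossings or twists, so that every crossing involves $S_1$ or $\sigma$. Then all the operators used have entries in $\Bbbk$, and the vertex morphisms and projections can be chosen over $\Bbbk$. The factors in (F1) lie in $\Bbbk$ too. The whole computation is carried along by the isomorphism $X_j\mapsto X'_j$ between the fields of two generic classes. Thus the matrix of $Z$ consists of rational functions of the $X_j$ which are the same for all generic classes.

In the basis of $\Theta(Q)$ the operator $Z$ is diagonal. If the colors of $\partial Q$ are $\alpha,\beta,\gamma$, with sum $h$, the eigenvalue is
$$(q^\alpha+q^{-\alpha})(q^\beta+q^{-\beta})(q^\gamma+q^{-\gamma})
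=\sum_{\pm}\big(q^{\pm h}+q^{\pm(2\alpha-h)}+q^{\pm(2\beta-h)}+q^{\pm(2\alpha+2\beta-h)}\big).$$
Here $q^\alpha$ and $q^\beta$ are algebraically independent, and they only change by roots of unity from one coloring to another. Comparing monomials, we see that the eigenvalue determines $q^{2\alpha}$, $q^{2\beta}$ and $q^h$. Hence it determines the basis vector. By Lagrange interpolation, $\pi_Q$ is also given by a fixed matrix of rational functions in the basis of $\Theta(P)$.

So the rank of $\pi_P\pi_Q$ is the same at all generic classes. These classes are dense, so they do not all lie in a proper analytic subset.
\end{proof}

\section{Varying the cohomology class}\label{S:vary}

A cycle supported in a theta system identifies the spaces $\V(\coh)$ along a line of cohomology classes. We construct this identification in Subsection \ref{SS:J}. In Subsection \ref{SS:chains} we compare the identifications given by homologous cycles. The result is Equation \eqref{E:chain}, on which the rest of the paper is based.

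\subsection{The isomorphism associated to a cycle}\label{SS:J}
For an oriented curve $c$, let $c^*\in H^1(\Su;\Z)$ be its Poincar\'e dual. We fix the sign so that fusing a $\sigma$-loop parallel to a curve $\lambda\subset\Su$ into the theta graph adds $2r'c^*(\lambda)$ to $\col(c)$. For $s\in\C$ we write $z=q^{-s}$.

\begin{lemma}\label{L:J}
Let $\coh$ be regular for $\Theta$, and let $C$ be an integral cycle supported in $\Theta$. The formula
$$J_C^s\,e_\Theta(\col;\coh)=q^{-s\col(C)}\,e_\Theta(\col;\coh+sC^*)$$
defines an isomorphism $J^s_C:\V(\coh)\to\V(\coh+sC^*)$. It is the same for all theta systems which support $C$ and for which $\coh$ is regular.
\end{lemma}
\begin{proof}
The class $C^*$ vanishes on the curves of $\Theta$, so both classes have the same colorings. Suppose that $\col'$ is obtained from $\col$ by a $\sigma$-loop along $\lambda$. By (F1), the ratio of the corresponding vectors in $\V(\coh+sC^*)$ is a constant times $q^{2r'sC^*(\lambda)}=q^{s(\col'(C)-\col(C))}$. So the formula is consistent, and it defines an isomorphism.

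For fixed $\Theta$ we have $J^s_{C+C'}=J^s_CJ^s_{C'}$. So for the last claim we may assume that $C$ is a single curve $a$, contained in $\Theta$ and $\Theta'$. Fix its color $\alpha$, and cut the two handlebodies along the discs bounded by $a$. We get two solid tori with the same boundary $\Su_a$, a torus with two points colored by $V_\alpha$ and $V_{-\alpha}$. The class on $\Su_a$ does not depend on $s$.

By (F1) and fusion along the other two discs, the solid tori obtained from the colorings of $\Theta$ with $\col(a)=\alpha$ span $\V(\Su_a)$. So each solid torus obtained from $\Theta'$ is a linear combination of them, with coefficients independent of $s$. Gluing back the handle gives
$$e_{\Theta'}(\col';\coh+sa^*)=\sum_{\col(a)=\alpha}M(\col',\col)\,e_\Theta(\col;\coh+sa^*)$$
with $M$ independent of $s$. The two definitions of $J_a^s$ therefore agree.
\end{proof}

The proof also shows that the span $\V^\alpha(\coh)$ of the vectors with $\col(a)=\alpha$ does not depend on the theta system containing $a$. The space $\V(\coh)$ is the direct sum of $r'$ such subspaces.

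We will use the following consequences of the definition. The maps $J$ attached to cycles supported in $\Theta(P)$ commute with each other and with $\pi_P$, and they are additive in $s$. Moreover
\begin{equation}\label{E:Jprops}
J^s_{\partial P}=z^{h_P},\qquad \rho(g)\,J^s_C=J^s_{gC}\,\rho(g).
\end{equation}

\subsection{Chains of pairs of pants}\label{SS:chains}
\begin{defi}
A \emph{chain} consists of integral cycles $C_0,\dots,C_n$, pairs of pants $P_1,\dots,P_n$ and integers $m_i>0$, such that $C_{i-1}$ is supported in $\Theta(P_i)$ and $C_i=C_{i-1}+m_i\partial P_i$. Its \emph{length} is $\ell=\sum m_i$.
\end{defi}

The cycles of a chain have the same homology class $x$. Put $\coh_s=\coh+sx^*$, where $\coh$ is regular for all the $\Theta(P_i)$. By \eqref{E:Jprops} we have the following identity in $\operatorname{End}\V(\coh)$, where the estimate is for $z\to\infty$:
\begin{equation}\label{E:chain}
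(J^s_{C_0})^{-1}J^s_{C_n}=z^{m_1h_{P_1}}\cdots z^{m_nh_{P_n}}
=z^{(r-1)\ell}\big(\pi_{P_1}\cdots\pi_{P_n}+O(z^{-2})\big).
\end{equation}

\begin{prop}\label{P:chain}
Given a chain, let $P_0$ and $P_{n+1}$ be pairs of pants whose theta systems support $C_0$ and $C_n$ respectively. If $(P_i,P_{i+1})$ is transverse for $0\le i\le n$, then $(P_0,P_{n+1})$ is transverse.
\end{prop}
\begin{proof}
Take $\coh$ generic. The operator $\pi_{P_0}\pi_{P_{n+1}}$ on $\V(\coh_s)$ has the same rank as the operator $\pi_{P_0}(J^s_{C_0})^{-1}J^s_{C_n}\pi_{P_{n+1}}$ on $\V(\coh)$. The leading coefficient of the latter is $\pi_{P_0}\pi_{P_1}\cdots\pi_{P_{n+1}}$, which has rank $r'^2$ by Lemma \ref{L:generic}. So the pair is transverse at $\coh_s$ for $z$ large.
\end{proof}

\section{Transversality}\label{S:trans}

This section contains the main technical results. We prove that $(P,Q)$ is transverse, unless $Q=\wb P$, in three situations of increasing generality. In Subsection \ref{SS:two} the two theta systems share two curves, and we compute with $R$-matrices. In Subsection \ref{SS:one} they share one curve. There a finite chain may not exist, and we use an infinite periodic one. In Subsection \ref{SS:cycles} they only share a homology class.

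\subsection{Two common curves}\label{SS:two}
\begin{prop}\label{P:two}
Let $\Theta(P)=\{a,b,c\}$ and $\Theta(Q)=\{a,b,c'\}$ with $c\ne c'$. Then $(P,Q)$ is transverse. Whether it is transverse at $\coh$ depends only on $\coh(a)$ and $\coh(b)$.
\end{prop}
\begin{proof}
The second claim follows by conjugating with the maps $J_a^s$ and $J_b^t$.

Fix the colors $\alpha$ of $a$ and $\beta$ of $b$, with $\alpha,\beta,\beta\pm\alpha\notin\Z$, and cut along both curves. By (F2) and (F3), the corresponding summand of $\V(\coh)$ is identified with the $r$-dimensional space
$$M_\alpha=\Hom(V_\beta,V_\beta\otimes V_\alpha\otimes V_{-\alpha}).$$
Both projectors preserve this summand and have rank one on it. We will show that their product is non zero on it if $q^\alpha$ avoids a finite set and $|q^\beta|$ is then large enough. These conditions can be met for all $r'^2$ summands at once, so this will prove the proposition.

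\emph{Step 1: braids.} Let $Y$ be the full twist of the first two of three strands, and let $B$ be the half twist of the last two. They generate the group $G$ of braids whose permutation fixes the first strand. This group acts on $M_\alpha\oplus M_{-\alpha}$. We write $\doteq$ for equality up to a non zero scalar on each of the two summands.

Put $\tau=YB$. Then $\tau^2$ is the full twist, which acts by a scalar. Modulo $\tau^2$ we have
\begin{equation}\label{E:rel}
Y=\tau B^{-1},\qquad Y^{-1}=B\tau,\qquad YBY=B^{-1}.
\end{equation}
Let $c_0$ be the curve around the first two strands. It splits $M_{\pm\alpha}$ into the $r$ lines of morphisms factoring through $V_{\beta\pm\alpha+h}\otimes V_{\mp\alpha}$, for $h\in\Hr$. Let $\Pi^+$ and $\Pi^-$ be the projectors onto the lines with $h=r-1$ and $h=1-r$.

The curves $c$ and $c'$ separate the two points which come from $b$, so they lie in the orbit $Gc_0$. The projectors of the two pairs of pants bounded by $a$, $b$ and $wc_0$ are $w\Pi^\pm w^{-1}$. It is therefore enough to prove the following.
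\begin{equation}\label{E:claim}
\text{If $w\in G$ and $wc_0\ne c_0$, then $\Pi^\epsilon w\Pi^{\epsilon'}$ is non zero on both summands, for all signs $\epsilon,\epsilon'$.}
\end{equation}

\emph{Step 2: the limit $q^\beta\to\infty$.} We use the expectation values of intertwiners, as in the theory of fusion operators \cite{ABRR,EV}. Let $(v_j)$, $(u_j)$ and $(u'_j)$ be the bases of $V_\beta$, $V_\alpha$ and $V_{-\alpha}$. Put $\mu=\beta+r-1$ and $e_j=u_j\otimes u'_{r-1-j}$.

An element of $M_\alpha$ is determined by the image $\sum_j v_j\otimes w_j$ of $v_0$, which is killed by $E$. If it is non zero then $w_0\neq0$. Otherwise, for the least $j$ with $w_j\ne0$, nothing would cancel the term $Ev_j\otimes Kw_j$. So taking $w_0$ identifies $M_\alpha$ with the span of $e_0,\dots,e_{r-1}$. We do the same for $M_{-\alpha}$. In these coordinates $B$ is the braiding of $V_{\pm\alpha}$ with $V_{\mp\alpha}$, and does not depend on $\beta$. By \eqref{E:R},
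\begin{equation}\label{E:Btri}
Be_0\doteq e_{r-1},\qquad e_0^*B\doteq e_{r-1}^*.
\end{equation}

Let $x_i$ be a highest weight vector of $V_{\beta+\alpha+h}\subset V_\beta\otimes V_\alpha$, where $h=r-1-2i$, and let $\nu$ be its weight. By the argument just given, we can normalize it so that its $v_0$-component is $v_0\otimes u_i$. The $v_0$-component of $F^jx_i$ is then $q^{-j\mu}v_0\otimes u_{i+j}$. The corresponding line of $M_\alpha$ is spanned by a vector
$$\sum_{j=0}^{r-1-i}a_j\,F^jx_i\otimes u'_{r-1-i-j},\qquad a_0=1.$$
This vector is killed by $E$, so $[\nu-j]\,a_{j+1}/a_j$ is independent of $\beta$. In particular the $a_j$ stay bounded as $q^\beta\to\infty$. Its coordinate vector $\sum_ja_jq^{-j\mu}e_{i+j}$ therefore tends to $e_i$.

On this line $Y$ acts by $\theta_{\beta+\alpha+h}/(\theta_\beta\theta_\alpha)$. Up to a factor common to all lines, this is $q^{\beta h}$ times a constant independent of $\beta$. So $Y$, divided by its eigenvalue for $h=r-1$, tends to $e_0e_0^*$. Let $\tau_\infty$ be the map $e_0e_{r-1}^*$ from each summand to the other. Using \eqref{E:Btri} we obtain, up to non zero scalars,
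$$\tau\to\tau_\infty,\qquad \Pi^+\to e_0e_0^*\doteq\tau_\infty B^{-1},\qquad \Pi^-\to e_{r-1}e_{r-1}^*\doteq B\tau_\infty.$$
By Lemma \ref{L:corner}, for each $k\ne0$ we have $\tau_\infty B^k\tau_\infty\doteq e_0e_{r-1}^*$ if $q^\alpha$ avoids a finite set. So a word in $\tau_\infty$ and powers of $B$ is non zero on both summands, provided that a non zero power of $B$ stands between any two successive letters $\tau_\infty$.

\emph{Step 3: normal forms.} In \eqref{E:claim} we may multiply $w$ on either side by powers of $Y$ and $\tau^2$. Among all such modifications, choose an expression
$$w=B^{k_0}\tau B^{k_1}\cdots\tau B^{k_n}$$
with $n$ minimal.

Suppose that $n\ge1$. Then $k_1,\dots,k_{n-1}$ are non zero. By \eqref{E:rel} and minimality, $k_0\notin\{0,1\}$ and $k_n\notin\{0,-1\}$. In the limit of $\Pi^\epsilon w\Pi^{\epsilon'}$, the exponents between successive letters $\tau_\infty$ are $k_0-1$ or $k_0$, then $k_1,\dots,k_{n-1}$, then $k_n$ or $k_n+1$. None of them is zero, so the limit is non zero.

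Suppose that $n=0$. Then $w=B^k$ with $k\ne0$. The relevant exponent is $k$ for opposite signs, $k-1$ for the signs $(+,+)$ and $k+1$ for the signs $(-,-)$. If it is zero, then $k=\pm1$, and the last relation of \eqref{E:rel} lets us replace $k$ by $-k$. This proves \eqref{E:claim}.
\end{proof}

\subsection{One common curve}\label{SS:one}
\begin{prop}\label{P:one}
If $\Theta(P)$ and $\Theta(Q)$ have a common curve and $Q\ne\wb P$, then $(P,Q)$ is transverse.
\end{prop}
\begin{proof}
The case $Q=P$ is clear. So let $\Theta(P)=\{a,b,c\}$ and $\Theta(Q)=\{a,b',c'\}$ be distinct. Cutting along $a$ gives a torus with two marked points. If we forget these points, $b$ and $c$ become parallel, and so do $b'$ and $c'$.

Let $\G$ be the following graph. Its vertices are the curves in the marked torus with the same slope as $b$, all oriented in the same direction. Two distinct vertices are adjacent if they are disjoint. This graph is connected. Indeed a generic isotopy in the torus crosses the marked points finitely many times, and the curves just before and just after a crossing can be made disjoint.

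Two adjacent vertices $d,d'$ form a theta system with $a$. Exactly one of its two pairs of pants has boundary $d'-d\pm a$. So a path $d_0,d_1,\dots$ in $\G$ defines a chain, with $m_i=1$, $C_0=d_0$ and $C_i\in d_i+\Z a$. If the path does not backtrack, Proposition \ref{P:two} applies to consecutive pairs of pants of this chain.

\emph{Case 1: $b$ and $b'$ have the same slope.} Take a shortest path from $\{b,c\}$ to $\{b',c'\}$. Proposition \ref{P:two} applies to all consecutive pairs in $P,P_1,\dots,P_n,Q$. We conclude by Proposition \ref{P:chain}.

\emph{Case 2: the slopes differ.} Let $g$ be the product $T_{b'}T_{c'}^{-1}$ of Dehn twists, or its inverse. We choose between the two as follows. Let $\alpha,\beta',\gamma'$ be the colors of the components of $\partial Q$, and let $h$ be their sum. Then $\rho(g)$ sends $e_{\Theta(Q)}(\col;\coh)$ to $e_{\Theta(Q)}(\col;g\coh)$ multiplied by
\begin{equation}\label{E:eigen}
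(\theta_{\beta'}/\theta_{\gamma'})^{\pm1}=q^{\pm(\beta'(h-\alpha)-(h-\alpha)^2/2)}.
\end{equation}
When $\coh$ is replaced by $\coh+sd^*$, with $d$ a vertex of $\G$, the modulus $|q^{\beta'}|$ is multiplied by $|z|^{-d^*(b')}$. The integer $d^*(b')$ is non zero and independent of $d$. We choose $g$ so that, for $\alpha$ real and $z$ large, the modulus of \eqref{E:eigen} is strictly increasing in $h$.

\emph{A periodic ray.} The class $g$ is trivial on the unmarked torus, so it acts on $\G$. Every vertex meets $b'$, so no non zero power of $g$ fixes a vertex. Choose a vertex whose distance $n$ to its image is minimal, and a shortest path between the two. The translates of this path under the positive powers of $g$ continue it to a ray. This ray does not backtrack: otherwise some vertex would be moved by less than $n$, or be fixed by $g^2$.

Join $b$ to this ray and cancel all backtracking. If the first edge joins $b$ to $c$, delete it. We get a ray $d_0,d_1,\dots$ without backtracking, and an integer $m$, such that
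$$d_0\in\{b,c\},\qquad d_1\notin\{b,c\},\qquad gd_i=d_{i+n}\ \text{ for } i\ge m.$$
Let $C_i$ and $P_i$ be the associated cycles and pairs of pants, and put $P_0=P$.

\emph{A special class.} By Proposition \ref{P:two} and Lemma \ref{L:generic}, the pair $(P_i,P_{i+1})$ is transverse at $\coh$ unless $(\coh(a),\coh(d_i))$ lies in a proper analytic subset $D_i$ of
$$\{(u,v)\in(\C/2\Z)^2:\ u,\ v,\ u\pm v\text{ are non integral}\}.$$
By \eqref{E:basic} we have $D_{i+n}=D_i$ for $i>m$, so there are only finitely many of these sets. Each contains the whole line $u=\text{const}$ only for a discrete set of values of $u$. Choose a rational $u\in(0,1)$ outside these values. Each $D_i$ then meets the corresponding line in a countable set. Choose an irrational $v$ such that $v+\Z u$ avoids these countable sets.

Let $\coh$ be any class with $\coh(a)=u$ and $\coh(d_0)=v$. All the pairs $(P_i,P_{i+1})$ are transverse at $\coh$. We will show that $(P,Q)$ is transverse at $\coh_s=\coh+sd_0^*$ for $z$ large.

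\emph{The dominant eigenspace.} The map $g$ changes the homology class of a curve disjoint from $a$ by a multiple of $[a]$. Choose $k>0$ with $ku\in2\Z$, and put $N=kn$. Then
$$g^k\coh=\coh+ta^*,\qquad g^kC_m=C_{m+N}+la$$
for some $t\in\C$ and $l\in\Z$. So $A_s=J_a^{-t-ls}\rho(g^k)$ is an automorphism of $\V(\coh_s)$. By \eqref{E:Jprops} it satisfies $A_sJ^s_{C_m}=J^s_{C_{m+N}}A_0$. By \eqref{E:chain},
\begin{equation}\label{E:limit}
z^{-(r-1)N}(J^s_{C_m})^{-1}A_sJ^s_{C_m}\longrightarrow L=\pi_{P_{m+1}}\cdots\pi_{P_{m+N}}A_0.
\end{equation}
Now $A_0$ maps $\im\pi_{P_{m+1}}$ onto $\im\pi_{P_{m+N+1}}$. By transversality, $L$ has image $\im\pi_{P_{m+1}}$ and restricts to an automorphism of its image.

All these operators preserve the summands $\V^\alpha$ determined by the color of $a$. We restrict to one summand, on which the projectors have rank $r'$. There $L$ has exactly $r'$ non zero eigenvalues, counted with multiplicity. So the spectral subspace of the $r'$ largest eigenvalues of the left side of \eqref{E:limit} tends to $\im\pi_{P_{m+1}}$.

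On the other hand, $A_s$ is diagonal in the basis of $\Theta(Q)$. On our summand its eigenvalues are, up to a common factor, the $k$-th powers of \eqref{E:eigen}. The color $\alpha$ is real. So by the choice of $g$, for $z$ large the $r'$ largest eigenvalues are those on $\im\pi_Q$. Therefore
$$(J^s_{C_m})^{-1}(\im\pi_Q)\longrightarrow\im\pi_{P_{m+1}}.$$
Finally, \eqref{E:chain} gives
$$z^{-(r-1)m}(J^s_{C_0})^{-1}\,\pi_P\,J^s_{C_m}\longrightarrow\pi_{P_0}\pi_{P_1}\cdots\pi_{P_m},$$
and this limit is injective on $\im\pi_{P_{m+1}}$. Hence, for $z$ large, $\pi_P$ is injective on $\im\pi_Q$ in every summand of $\V(\coh_s)$.
\end{proof}

\subsection{A common homology class}\label{SS:cycles}
Let $x\in H_1(\Su;\Z)$ be non zero. We recall the complex of cycles $\B_x$ of \cite[\S2]{BBM}. Its vertices are the cycles representing $x$ which are positive integral combinations of disjoint, homologically independent, oriented curves. In genus two it has dimension one, and its edges are as follows. The real cycles representing $x$ and supported in $\Theta(P)$, if there are any, form a line with direction $\partial P$. The vertices on this line are the points where some coefficient vanishes. The edges are the segments between consecutive vertices.

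Bestvina, Bux and Margalit prove that $\B_x$ is contractible, so here it is a tree. We give length $m$ to an edge from $C$ to $C+m\partial P$, where $m>0$. The group $\T$ acts on $\B_x$ by isometries.

An edge path in $\B_x$ is a chain of the same length. Consecutive theta systems share the support of a vertex. If the path does not backtrack then $P_{i+1}\ne\wb P_i$. So by Proposition \ref{P:one},
\begin{equation}\label{E:geod}
\text{consecutive pairs of pants along a geodesic of $\B_x$ are transverse.}
\end{equation}

\begin{theo}\label{T:trans}
Suppose that $\Theta(P)$ and $\Theta(Q)$ support cycles representing the same non zero class $x\in H_1(\Su;\Z)$, and that $Q\ne\wb P$. Then $(P,Q)$ is transverse at every generic class.
\end{theo}
\begin{proof}
Take a path in $\B_x$ with the least number of edges from a vertex supported in $\Theta(P)$ to a vertex supported in $\Theta(Q)$. If it has no edges, Proposition \ref{P:one} applies directly. Otherwise $\Theta(P_1)\ne\Theta(P)$ and $\Theta(P_n)\ne\Theta(Q)$. By Proposition \ref{P:one} and \eqref{E:geod}, all consecutive pairs in $P,P_1,\dots,P_n,Q$ are transverse. Then $(P,Q)$ is transverse by Proposition \ref{P:chain}. In both cases we conclude by Lemma \ref{L:generic}.
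\end{proof}

\section{Applications}\label{S:appl}

We deduce the two theorems of the Introduction in Subsections \ref{SS:faithful} and \ref{SS:growth}. Subsection \ref{SS:higher} contains a consequence in higher genus, and shows that faithfulness fails on a dense set of classes.

\subsection{Faithfulness}\label{SS:faithful}
\begin{theo}\label{T:faithful}
Let $\coh$ be generic and let $f\in\T$. If $\rho_\coh(f)$ is a scalar, then $f=1$.
\end{theo}
\begin{proof}
Let $P$ be a pair of pants. By \eqref{E:basic} we have $\pi_{fP}=\pi_P$, so $\pi_{\wb P}\pi_{fP}=0$. The curves of $\Theta(fP)$ are homologous to those of $\Theta(\wb P)$. Theorem \ref{T:trans}, applied to $(\wb P,fP)$, therefore forces $fP=P$.

So $f$ preserves every theta system. Each non separating curve is the only common curve of two suitable theta systems, so $f$ preserves each such curve. The twists along these curves generate the mapping class group, hence $f$ is central. The center is generated by the hyperelliptic involution \cite{FM}, which does not belong to $\T$.
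\end{proof}

\subsection{Spectral radius and translation length}\label{SS:growth}
\begin{theo}\label{T:growth}
Let $\coh$ be generic, $x\ne0$ and $f\in\T$. There is a constant $c>0$ such that
$$\spr\big(\rho_{\coh+itx^*}(f)\big)\sim c\,\exp\Big(\frac{\pi(r-1)}r\,\ell_x(f)\,t\Big)\qquad\text{as }t\to+\infty.$$
If $f$ is pseudo-Anosov then $\ell_x(f)>0$.
\end{theo}
\begin{proof}
Put $s=it$, so that $z=e^{\pi t/r}$, and put $\coh_s=\coh+sx^*$.

If $\ell_x(f)=0$, then $f^2$ fixes a vertex $C$. In that case $f$ is not pseudo-Anosov. Moreover $J^s_C$ conjugates $\rho_\coh(f^2)$ to $\rho_{\coh_s}(f^2)$, so the spectral radius is constant.

Otherwise, let $C_0,\dots,C_n=fC_0$ be a fundamental segment of the axis of $f$. By \eqref{E:Jprops} and \eqref{E:chain},
$$z^{-(r-1)\ell_x(f)}(J^s_{C_0})^{-1}\rho_{\coh_s}(f)J^s_{C_0}\longrightarrow L=\pi_{P_1}\cdots\pi_{P_n}\,\rho_\coh(f).$$
The map $\rho_\coh(f)$ sends $\im\pi_{P_1}$ onto $\im\pi_{fP_1}$, and $fP_1$ follows $P_n$ along the axis. By \eqref{E:geod} and Lemma \ref{L:generic}, $L$ restricts to an automorphism of $\im\pi_{P_1}$. So $c=\spr(L)$ is positive, and the claim follows from the continuity of the spectral radius.
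\end{proof}

\subsection{Higher genus and special classes}\label{SS:higher}
\begin{cor}\label{C:higher}
Let $\Su'$ be a closed surface of genus at least three with a generic class. Let $S\subset\Su'$ be a subsurface of genus two with one boundary component. If a Torelli element $f$ supported in $S$ acts on $\V(\Su')$ by a scalar, then it becomes trivial when $\partial S$ is capped with a disc.
\end{cor}
\begin{proof}
Write $\Su'=\Su\#\Su''$, where $\Su$ is the capped surface, and let $\hat f\in\T$ be induced by $f$. By \cite[\S6.3]{BCGP} there are a handlebody $e''$ bounded by $\Su''$, whose spine is colored by modules $V_\beta$, and a cobordism $N:\Su''\to\emptyset$, such that $N\circ e''$ has non zero invariant. Let $W:\Su'\to\Su$ be the cobordism obtained by attaching a $2$-handle along $\partial S$ and then gluing $N$ to $\Su''$. The map $\V(W)$ intertwines the actions of $f$ and $\hat f$. By Theorem \ref{T:faithful}, it is enough to show that it is surjective.

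Let $\mathsf P$ be the projective cover of $\unit$. The space $\Hom(\mathsf P,\unit)$ is spanned by an epimorphism $p$, and there is a monomorphism $j:\unit\to\mathsf P$ \cite{CGP2}. Let $e$ be a basis vector of $\V(\Su)$. On an edge of $e$, insert a section $V_\alpha\to V_\alpha\otimes\mathsf P$ of $\Id\otimes p$. On an edge of $e''$, insert a retraction $V_\beta\otimes\mathsf P\to V_\beta$ of $\Id\otimes j$. These exist because $V_\alpha$ and $V_\beta$ are projective and injective. Take the boundary connected sum of the two handlebodies, and join the two $\mathsf P$-colored legs through the neck.

The image of this vector under $\V(W)$ is a connected sum along a sphere which meets the graph only in the $\mathsf P$-colored strand. By (F2), the side containing $N$ is equivalent to a ball containing $\lambda p$, for some $\lambda\in\C$. Closing this side with a ball containing $j$ gives back $N\circ e''$, so $\lambda\ne0$. The image is therefore a non zero multiple of $e$.
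\end{proof}

\begin{prop}\label{P:rational}
Consider a closed surface of genus at least two. If $\coh(a)$ is rational and non integral for some curve $a$, then the projective action of the Torelli group on $\V(\coh)$ is not faithful.
\end{prop}
\begin{proof}
Take a handlebody in which $a$ bounds a disc. By (F1), $\V(\coh)$ is spanned by graphs crossing this disc once, with a color $V_\alpha$ such that $\alpha\in\coh(a)+\Z$. For a suitable $k>0$, the class $T_a^k$ fixes $\coh$ and $\theta_\alpha^k=1$ for all these $\alpha$. So $T_a^k$ acts by a scalar. Choose a Torelli element $f$ with $f(a)\ne a$. The commutator $T_a^kfT_a^{-k}f^{-1}=T_a^kT_{f(a)}^{-k}$ is a non trivial Torelli element, and it acts by a scalar.
\end{proof}

\appendix
\section{A cyclotomic sum and the powers of the braiding}

We prove here the non vanishing used in Proposition \ref{P:two}. The sum below is, up to normalization, the Kashaev invariant of the torus link $T(2,2n)$, whose asymptotics were studied by Hikami \cite{Hi}. We do not use this interpretation.

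\begin{lemma}\label{L:sum}
For every integer $n\ne0$, the sum $S(n)=\sum_{h\in\Hr}(1+nh)\,q^{nh^2/2+h}$ is non zero.
\end{lemma}
\begin{proof}
Put $h=2j+1-r$ and $\zeta=q^2$. Up to a root of unity,
$$S(n)=\sum_{j=0}^{r-1}L(j)\,\zeta^{\varphi(j)},\qquad L(j)=1+n(2j+1-r),\qquad\varphi(j)=nj(j+1)+j.$$
Write $r=uv$, where every prime factor of $u$ divides $2n$ and $v$ is prime to $2n$. Write $\zeta=\xi\eta$, with $\xi$ and $\eta$ of orders $u$ and $v$. Modulo $v$ we can complete the square: $\varphi(j)\equiv n(j-j_0)^2+\text{const}$.

There is a $\Q$-linear form on $\Q(\eta)$ which sends $\eta^{ny^2}$ to $1$ if $v\mid y^2$ and to $0$ otherwise. By taking tensor products, it is enough to construct it when $v=p^a$ is an odd prime power. A linear form is then the same as a function $w\mapsto\lambda(\eta^{nw})$ on $\Z/p^a\Z$ with zero sum on each coset of $p^{a-1}\Z$. Take the value $1$ at $0$, the value $-1$ at $p^{a-1}$ times a quadratic non residue modulo $p$, and the value $0$ elsewhere. The second point is not a square modulo $p^a$, so this form has the required property.

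Extend this form $\Q(\xi)$-linearly to $\Q(\zeta)$. The condition $v\mid(j-j_0)^2$ defines a residue class modulo some divisor $v_1$ of $v$. So if $S(n)=0$, then
\begin{equation}\label{E:AP}
\sum_{j\in I}L(j)\,\xi^{\varphi(j)}=0,\qquad\text{where } I=\{j_1+v_1i:\ 0\le i<m\},\quad m=r/v_1,
\end{equation}
for some $0\le j_1<v_1$.

Suppose that $u=1$. Then $r$ and $m$ are odd, and all the integers $L(j)$ are odd. The sum \eqref{E:AP} is odd, a contradiction.

Suppose that $u>1$. Let $u_0$ be the quotient of $u$ by the product of its prime factors. Since $4\nmid r$, every prime factor of $u_0$ divides $n$. From
$$\varphi(j+w)-\varphi(j)=w\big(1+n(2j+w+1)\big)$$
we see that $\varphi$ permutes the classes modulo $u_0$. We also see that $\varphi(j+w)\equiv\varphi(j)+w$ modulo $u$ whenever $u_0\mid w$; for the prime $2$, use that $w(2j+w+1)$ is even.

Now $1,\xi,\dots,\xi^{u_0-1}$ is a basis of $\Q(\xi)$ over $\Q(\xi^{u_0})$. So the part of \eqref{E:AP} belonging to each class of $j$ modulo $u_0$ vanishes. On such a class $\xi^{\varphi(j)}$ is a constant multiple of $\xi^j$. It follows that $\sum_{j\in I}L(j)\xi^j=0$. But $y=\xi^{v_1}$ satisfies $y\ne1$ and $y^m=1$, so
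$$\sum_{j\in I}L(j)\,\xi^j=2nv_1\,\xi^{j_1}\sum_{i=0}^{m-1}iy^i=\frac{2nv_1m\,\xi^{j_1}}{y-1}\ne0.$$
This is again a contradiction.
\end{proof}

Recall that $B$ is the braiding between $V_\alpha\otimes V_{-\alpha}$ and $V_{-\alpha}\otimes V_\alpha$, and that the vectors $e_j=u_j\otimes u'_{r-1-j}$ span the weight zero space of each of these modules.

\begin{lemma}\label{L:corner}
Let $k\ne0$. Then $e_{r-1}^*B^ke_0\ne0$ for all but finitely many values of $q^\alpha$.
\end{lemma}
\begin{proof}
We first replace $V_{-\alpha}$ by $V_{\varepsilon-\alpha}$, with $\varepsilon$ small. Put $\mu=\alpha+r-1$, $\mu'=\varepsilon-\alpha+r-1$ and $j'=r-1-j$. The coproduct gives
\begin{equation}\label{E:tri}
FE\,e_j=[j'][\mu'-j'+1]\big(e_{j+1}+q^{2j-\mu}e_j\big)+q^{\mu'-2j'}[j][\mu-j+1]\big(e_j+q^{2j-2-\mu}e_{j-1}\big).
\end{equation}
The Casimir element $-(\{1\}^2FE+qK+q^{-1}K^{-1})$ acts on $V_\gamma$ by $q^\gamma+q^{-\gamma}$. Let $\Omega$ be its restriction to the span of the $e_j$. By \eqref{E:tri} it is tridiagonal, with non zero entries next to the diagonal. So $e_0$ is a cyclic vector for $\Omega$.

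Let $n\ne0$. The $n$-th power of the twist of $V_\alpha\otimes V_{\varepsilon-\alpha}$ is a non zero multiple of $B^{2n}$, and it commutes with $\Omega$. So on the span of the $e_j$ it equals $p_\varepsilon(\Omega)$, for a unique polynomial $p_\varepsilon$ of degree less than $r$. This polynomial is continuous in $\varepsilon$. For $\varepsilon\ne0$ it takes the value $\theta_{\varepsilon+h}^n$ at each of the $r$ distinct points $q^{\varepsilon+h}+q^{-\varepsilon-h}$, $h\in\Hr$. In particular neither $p_\varepsilon$ nor $p_0$ depends on $\alpha$.

Up to an additive constant, the monic polynomial with these $r$ roots is the Chebyshev polynomial $T_r$, defined by $T_r(y+y^{-1})=y^r+y^{-r}$. Its derivative at $q^\gamma+q^{-\gamma}$ is $r\{r\gamma\}/\{\gamma\}$. By Lagrange's formula, the coefficient of degree $r-1$ of $p_\varepsilon$ is
$$\frac{(-1)^{r-1}}{r\{r\varepsilon\}}\sum_{h\in\Hr}\theta^n_{\varepsilon+h}\{\varepsilon+h\}.$$
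The sum vanishes at $\varepsilon=0$ by the symmetry $h\mapsto-h$. By the same symmetry, its derivative there is $\frac{2i\pi}{r}q^{-n(r-1)^2/2}S(n)$. By Lemma \ref{L:sum}, $p_0$ has degree exactly $r-1$. From now on $\varepsilon=0$.

Suppose that $k=2n$. Since $e_{r-1}^*\Omega^le_0$ is zero for $l<r-1$ and non zero for $l=r-1$, we get $e_{r-1}^*p_0(\Omega)e_0\ne0$.

Suppose that $k=2n-1$. By \eqref{E:Btri}, the entry we want is a non zero multiple of $e_0^*B^{2n}e_0$. For $n=0$ this equals $1$. For $n\ne0$ we must show that $e_0^*p_0(\Omega)e_0$ is a non zero Laurent polynomial in $t=q^{-\alpha}$.

By \eqref{E:tri}, the coefficients of $e_{j+1}$ and $e_{j-1}$ in $\Omega e_j$ have degrees exactly $1$ and $3$ in $t$, and the diagonal entries have degree at most $2$. After conjugating by a diagonal matrix we have $\Omega=t^2N+O(t)$, where $N$ is tridiagonal with non zero entries next to the diagonal. The eigenvalues of $\Omega$ do not depend on $t$, so $N$ is nilpotent.

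The matrix $N^{r-1}$ has a non zero corner entry. So it is the product of a non zero column vector killed by $N$ and a non zero row vector killed by $N$. By the three term recurrence, both vectors have non zero first coordinate. Hence $e_0^*N^{r-1}e_0\ne0$, and $e_0^*p_0(\Omega)e_0$ has degree exactly $2(r-1)$ in $t$.
\end{proof}

\end{document}
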